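# Point Identification of Preferences with Heterogeneous Choice Sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the distribution of preferences is nonparametrically point identified in a discrete choice model whose choice sets are unobserved, have a known minimum size, and may depend on preferences and on every covariate. With $n$ alternatives and $k$-dimensional tastes, the answer is a threshold for the minimum size. If choice set formation is unrestricted, the threshold is $\lceil n/2\rceil+1$, except that it is $n$ when $k\ge2$ and only prices vary. If choice set probabilities are smooth in the covariates, it falls to $\min\{k+2,n\}$ when only prices vary and to $2$ when all attributes vary. Each threshold is necessary and sufficient, given covariates that reach menus at which alternatives tie. No exclusion restriction, independence between choice sets and preferences, or unbounded covariate is needed. For scalar tastes and unrestricted choice sets we also find the minimax rate of estimation.

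# 1 Introduction

A discrete choice model explains an agent's choice by how she ranks the alternatives and by which of them she has before her. The classical analysis of McFadden (1974) recovers the ranking by taking the choice set as known. In most applications it is not known (Manski 1977). A household that does not buy a policy may have rejected it, or may never have been quoted it.

The literature has responded in two ways. One is to restore point identification by restricting what choice sets depend on: they are taken to be independent of preferences, or unaffected by some covariate that shifts utility. The other is that of Barseghyan, Coughlin, Molinari, and Teitelbaum (2021) [hereafter, BCMT]. They assume only that every choice set has at least $\kappa$ elements, and they characterize the identification region of a parametric model. Their analysis leaves open when that region is a point, and whether preferences can be recovered without a parametric form. We answer both questions.

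Section 2 sets out the model. There are $n$ alternatives, and tastes are a $k$-dimensional vector with an unrestricted density. Choice sets may depend on tastes in any way. Their dependence on the covariates is either unrestricted, as in BCMT, or merely smooth.

In Section 3 we find the smallest $\kappa$ that point identifies the distribution of tastes. With unrestricted choice sets there is a sharp change at $\kappa=n/2+1$. Below it, any two distributions can generate the same data. From it on, the whole distribution is identified, provided tastes are scalar or attributes vary.

Smoothness lowers the threshold to a number that does not grow with $n$. Price variation identifies the distribution as soon as agents see $k+2$ alternatives. With scalar risk aversion, three alternatives suffice, however many are on the market. The reason is that optimization puts kinks in demand at prices where several alternatives tie, and a smooth choice set process can neither create nor remove them. We also find how many alternatives must tie, and we show that the data reveal whether choice sets are large enough.

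In Section 4 we turn to estimation with scalar tastes and unrestricted choice sets. If up to $m-1\ge1$ alternatives may be missing, the minimax rate for a Lipschitz distribution function is $N^{-1/(2m+1)}$ in a sample of size $N$. Section 5 relates the results to earlier work. Proofs are in the Appendix.

# 2 A Random Utility Model with Unobserved Choice Sets

Let $\mathcal D=\{1,\dots,n\}$, $n\ge2$, be the feasible set. An agent has observed covariates $x$, an unobserved type $\nu$, and an unobserved choice set $C\subseteq\mathcal D$. Her choice $d$ maximizes $U_c(x,\nu)$ over $c\in C$.

ASSUMPTION 2.1 (Preferences and Choice Sets):

(I) *The type $\nu$ is independent of $x$. Its distribution $P$ has a density $f$ on a bounded, connected, open set $\mathcal V\subset\mathbb R^k$.*

(II) *$\Pr(C=G\mid x,\nu)=\mathsf F(G;x,\nu)$, where $\mathsf F$ is measurable and vanishes for $|G|<\kappa$. The integer $\kappa\in\{1,\dots,n\}$ is known.*

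(III) *The distribution of $(d,x)$ is observed.*

We maintain Assumption 2.1 and write
$$m=n-\kappa+1 .$$
A choice set omits at most $m-1$ alternatives. Hence, as BCMT observe, $d$ belongs to the set $D^*(x,\nu)$ of the agent's $m$ best alternatives.

We consider two designs. In the first, products are fixed and only their prices vary. In the second, all attributes vary, as in the pure characteristics model of Berry and Pakes (2007).

ASSUMPTION 2.2 (Price Design): *$x=p\in\mathbb R^n$ and $U_c=v_c(\nu)-p_c$, where the $v_c$ are known and infinitely differentiable. Moreover:*

(I) *$n\ge k+1$. For every $c$ and every $J\subseteq\mathcal D\setminus\{c\}$ with $|J|=k$, the map $\nu\mapsto(v_j(\nu)-v_c(\nu))_{j\in J}$ is a diffeomorphism of $\mathcal V$ onto an open subset of $\mathbb R^k$.*

(II) *$p$ has a density that is positive on a bounded open set $\mathcal X$ and zero elsewhere.*

For $k=1$, part (I) is strict single crossing, and we label the alternatives so that $v_1'<\dots<v_n'$. For $v_c(\nu)=z_c'\nu$, it says that any $k+1$ of the $z_c$ are affinely independent. The additive random utility model with an unrestricted density of bounded shocks is the case $k=n-1$. We let $T(p,t)=\arg\max_{c\in\mathcal D}U_c(p,t)$ be the set of best alternatives of type $t$.

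ASSUMPTION 2.3 (Attribute Design): *$x=(z_c,p_c)_{c\in\mathcal D}\in\mathbb R^{n(k+1)}$ and $U_c=z_c'\nu-p_c$. The vector $x$ has a density that is positive on an open set $\mathcal X$ and zero elsewhere. The set $\mathcal X$ contains a point $x^0$ at which all alternatives have the same $(z_c,p_c)$.*

In both designs utility ties have probability zero. We call choice sets *unrestricted* if nothing more is assumed, and *smooth* if the following holds.

ASSUMPTION 2.4 (Smooth Choice Sets): *For every $G$ and $\nu$, the function $\mathsf F(G;\cdot,\nu)$ is $k$ times continuously differentiable on $\mathcal X$. Its derivatives are bounded on compact subsets of $\mathcal X$, uniformly in $\nu$.*

Assumption 2.4 lets the probability of each choice set respond to all covariates of all alternatives. It does not ask even for continuity in $\nu$.

A *structure* is a pair $(P,\mathsf F)$. Two structures are *observationally equivalent* if they imply the same $\Pr(d=c\mid x)$ for all $c$ and almost every $x$. A feature is *point identified* if it is the same in any two observationally equivalent structures. Point identification is thus a guarantee that holds whatever the true choice set process is.

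# 3 Point Identification of the Distribution of Preferences

## 3.1 Minimum Choice Set Size

THEOREM 3.1: *Consider either design. In the price design, suppose that for each $t\in\mathcal V$ there is a $p\in\mathcal X$ with $T(p,t)=\mathcal D$. Then $P$ is point identified if and only if $\kappa$ is at least the number in the following table.*

| Choice sets | Attribute design | Price design, $k=1$ | Price design, $k\ge2$ |
|---|---|---|---|
| Unrestricted | $\lceil n/2\rceil+1$ | $\lceil n/2\rceil+1$ | $n$ |
| Smooth | $2$ | $\min\{3,n\}$ | $\min\{k+2,n\}$ |

The next two theorems give the two rows. They do not assume that every type can be made indifferent among all alternatives, and they show which ties are needed.

## 3.2 Unrestricted Choice Sets

THEOREM 3.2: *Let choice sets be unrestricted.*

(I) *In either design, if $\kappa<n/2+1$, then for any $P$ and $P'$ there are observationally equivalent structures $(P,\mathsf F)$ and $(P',\mathsf F')$.*

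(II) *In the attribute design, if $\kappa\ge n/2+1$, then $P$ is point identified.*

(III) *In the price design with $k=1$, the probability $P(\nu\le t)$ at $t\in\mathcal V$ is point identified if and only if $|T(p,t)|\ge2m$ for some $p$ in the closure of $\mathcal X$.*

(IV) *In the price design with $k\ge2$ and $\kappa<n$, let $f$ be bounded away from zero on some cube. Then there are observationally equivalent structures with densities $f$ and $f'\ne f$.*

The condition $\kappa\ge n/2+1$ says that $\mathcal D$ contains two disjoint groups of $m$ alternatives. Every choice set meets both groups. If all types on one side of a boundary prefer the first group and all types on the other side prefer the second, the first group's share reveals the mass on its side. If $\kappa<n/2+1$, any two types have a common alternative among their $m$ best, and both can be led to choose it. Part (IV) reflects the geometry of the type space: when $k\ge2$, multiple ties occur on sets too thin to separate it.

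Under large support, the threshold survives the addition of arbitrary taste shocks. Without random coefficients, the failure of point identification below the threshold takes a simple form.

COROLLARY 3.1: *Let $U_c=z_c'\nu-p_c+\epsilon_c$, where $(\nu,\epsilon)$ has an arbitrary distribution and is independent of $x$. Let $x$ have a positive density on $\mathbb R^{n(k+1)}$, and let choice sets of size at least $\kappa$ depend arbitrarily on $(x,\nu,\epsilon)$.*

(I) *The distribution of $\nu$ is point identified if and only if $\kappa\ge n/2+1$.*

(II) *Suppose $\kappa\ge2$ and $\nu$ is known to equal a constant $\beta$. Then at most $L=\lfloor(n-1)/(\kappa-1)\rfloor$ values of $\beta$ are consistent with the data. Any $L$ points form the identification region for some distribution of the data.*

In a conditional logit or probit with full-support covariates, therefore, the identification region for willingness to pay is finite for every $\kappa\ge2$.

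## 3.3 Smooth Choice Sets

THEOREM 3.3: *Let choice sets be smooth. Parts (I)–(III) concern the price design.*

(I) *For almost every $t$, every $p\in\mathcal X$, and every $G\subseteq T(p,t)$ with $|G|\ge k+2$, the quantity*
$$f(t)\,\Pr\big(C\cap T(p,t)=G\mid p,\ \nu=t\big)\tag{3.1}$$
*is point identified. That is, observationally equivalent structures agree on (3.1) for all $t$ outside a null set.*

(II) *If $|T(p,t)|\ge m+k+1$ for some $p\in\mathcal X$, then $f$ is point identified on a neighborhood of $t$.*

(III) *If $\kappa<n$ and $|T(p,t)|\le m+k$ for every $p$ in the closure of $\mathcal X$, then $f$ is not point identified on any neighborhood of $t$. This is so even if $\mathsf F$ is required to be infinitely differentiable in $p$.*

(IV) *In the attribute design, if $\kappa\ge2$, then $P$ is point identified. It suffices that each $\mathsf F(G;\cdot,\nu)$ be continuous at $x^0$.*

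Part (I) recovers the joint density of types and choice sets at tie prices, including its scale. It uses only prices near $p$, and it does not use $\kappa$. One can therefore dispense with prior knowledge of the minimum size.

COROLLARY 3.2: *Consider the price design with smooth choice sets and $\kappa=1$. Let $\pi:\mathcal V\to\mathcal X$ be measurable with $T(\pi(t),t)=\mathcal D$. Then*
$$\underline f(t)=f(t)\Pr\big(|C|\ge k+2\mid p=\pi(t),\ \nu=t\big)$$
*is point identified. Every density consistent with the data is at least $\underline f$ almost everywhere, and any two such densities are within total variation distance $1-\int\underline f$.*

Thus, if agents see at least $k+2$ alternatives, the data show that $\int\underline f=1$ and hence that $f=\underline f$. If a few see less, the data bound the resulting error.

REMARK 3.1: For $k=1$, the proof of Theorem 3.3(I) needs less than Assumption 2.4. It is enough that $\mathsf F$ be Lipschitz in $p$, uniformly in $\nu$, and that for each $p$ it be continuously differentiable near $p$ for almost every $\nu$. This admits kinks at the agent's own points of indifference, which arise when her search depends on the best utility found so far.

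## 3.4 Illustration

Let $n=3$, $k=1$, and $v_c(\nu)=c\nu$, and start from prices with $p_2-p_1=p_3-p_2=t$. If $p_2$ falls by $\delta$, an agent who sees all three alternatives chooses the second when $|\nu-t|<\delta$. If $p_2$ rises, she never chooses it. Her demand is kinked. Agents who see two alternatives respond smoothly to $p_2$, and so do the choice set probabilities. If $f$ and $\mathsf F$ are continuous, the right and left derivatives of demand therefore satisfy
$$\frac{\partial^+\Pr(d=2\mid p)}{\partial p_2}-\frac{\partial^-\Pr(d=2\mid p)}{\partial p_2}=2f(t)\Pr(C=\mathcal D\mid p,\ \nu=t).$$
In general, $k$ derivatives are needed to isolate a single type, and $k+2$ alternatives are needed to produce a jump.

Now consider the deductible model of BCMT, conditional on the claim probability $\mu\in(0,1)$. With constant absolute risk aversion $\nu>0$, the certainty equivalent of a deductible $z$ with premium $p$ is
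$$-p-\nu^{-1}\log(1-\mu+\mu e^{\nu z}).$$
Its cross derivative in $(z,\nu)$ is negative, so Assumption 2.2(I) holds with $k=1$. BCMT have $n=5$ and $\kappa=3$. By Theorem 3.2(I), no price variation could guarantee point identification in their model, although $\kappa=4$ would be enough. With smooth choice sets, $\kappa=3$ is exactly enough. Both positive results need premiums that vary separately across deductibles. In the BCMT data all premiums move with one base price, so the results do not apply to those data.

# 4 Rate of Estimation

Identification rests on menus close to a tie, and such menus are rare. We now measure the cost in the price design with $k=1$, $\mathcal V=(0,1)$, and unrestricted choice sets.

Let $\Phi$ be the distribution function of $\nu$. For $s\ge1$ and $\Lambda>1$, let $\mathcal S(s,\Lambda)$ be the set of structures with $f\le\Lambda$ and
$$|\Phi^{(\ell)}(u)-\Phi^{(\ell)}(u')|\le\Lambda|u-u'|^{s-\ell}\quad\text{on }\mathcal V,\qquad \ell=\lceil s\rceil-1 .$$

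THEOREM 4.1: *Let $m\ge2$ and $t\in(0,1)$. Suppose the density of $p$ is bounded, and is bounded away from zero near some $p^*$ with $|T(p^*,t)|\ge2m$. Then, for estimators based on $N$ independent observations of $(d,p)$,*
$$\inf_{\hat\Phi}\ \sup_{\mathcal S(s,\Lambda)}\ \Big(\mathrm E\,\big|\hat\Phi-\Phi(t)\big|^2\Big)^{1/2}\ \asymp\ N^{-1/(2m+1/s)} .$$

Here $\asymp$ means that the ratio of the two sides is bounded above and away from zero for large $N$. The rate is attained by a local polynomial regression on observations for which $2m$ alternatives nearly tie. For Lipschitz $\Phi$, the rate is $N^{-1/5}$ when one alternative may be missing and $N^{-1/7}$ when two may be missing. The exponent does not depend on $n$, and no amount of smoothness raises it above $1/(2m)$.

# 5 Discussion

Earlier routes to point identification restrict the form of the dependence of choice sets on covariates or preferences, or use richer data. Goeree (2008) relies on exclusion restrictions. Agarwal and Somaini (2025) show that shifters of preferences and shifters of choice sets are both needed in their model. Abaluck and Adams-Prassl (2021) exploit asymmetric demand responses under particular models of consideration that are independent of preferences. Aguiar and Kashaev (2025) use repeated choices.

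Two papers are closest to Theorem 3.3. Barseghyan, Molinari, and Thirkettle (2021) identify a scalar type distribution under single crossing. They allow consideration to depend on the type, and also on one default alternative's regressor or, in an alternative-specific model, on each alternative's own regressor. Barseghyan and Molinari (2023) identify densities of scalar risk parameters from a discontinuity in the derivative of demand at a three-way tie. The idea of reading a density from such a discontinuity is theirs. They assume that, within a preference class, consideration is independent of prices and of the random coefficient. We show that both independence assumptions can be dropped, that the argument extends to tastes of any dimension, and that $k+2$ is its exact limit.

On the negative side, Allen (2024) and Bhattacharya and Martin (2026) show that limited and full consideration can be observationally equivalent when taste heterogeneity is unrestricted. Theorem 3.1 locates the boundary between such results and the positive ones: under price variation, what matters is the dimension of tastes relative to the size of the choice set.

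We also borrow from outside this literature. Separating a kink from a smooth confounder is the logic of the regression kink design (Card, Lee, Pei, and Weber 2015). Recovering random coefficients from half-space probabilities follows Ichimura and Thompson (1998). Corollary 3.1(II) is an analogue of list decoding (Elias 1957). Khan and Tamer (2010) study the slow rates that accompany identification on thin sets.

To our knowledge, these are the first necessary and sufficient conditions for nonparametric point identification when choice sets may depend on preferences and on all covariates. They have limits. Except in Corollary 3.1, the $k$ taste parameters must account for all heterogeneity in utility. We do not study estimation under smooth choice sets. Finally, the covariates must come near multiple ties. In the price design, Theorems 3.2(III) and 3.3(III) show that this requirement cannot be avoided. When it fails, bounds such as those of BCMT are the appropriate tool.

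# Appendix

For a set of types, $|\cdot|$ denotes Lebesgue measure.

## A.1 Preliminary Results

LEMMA A.1: *Any random choice $d$ with $d\in D^*(x,\nu)$ almost surely is generated by some $\mathsf F$ satisfying Assumption 2.1(II).*

*Proof.* Let $C$ consist of $d$ and the $\kappa-1$ alternatives outside $D^*(x,\nu)$. Let $\mathsf F$ be the distribution of $C$ given $(x,\nu)$. □

LEMMA A.2: *Let $x^*$ be in the closure of $\mathcal X$, let $K\subset\mathcal D$, and let $\mathcal V_1,\mathcal V_0$ partition $\mathcal V$ up to a null set. Suppose that at $x^*$ each type in $\mathcal V_1$ strictly prefers some $m$ elements of $K$ to all alternatives outside $K$. Suppose that each type in $\mathcal V_0$ strictly prefers some $m$ alternatives outside $K$ to all elements of $K$. Then $P(\mathcal V_1)$ is point identified.*

*Proof.* Given two observationally equivalent structures, take $x_i\to x^*$ at which their choice probabilities agree. Every choice set meets every set of $m$ alternatives. So each type in $\mathcal V_1$ eventually chooses in $K$, and each type in $\mathcal V_0$ eventually chooses outside $K$. By dominated convergence, $\Pr(d\in K\mid x_i)\to P(\mathcal V_1)$ in each structure. □

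LEMMA A.3: *Let $u_c$, $c\in H$, be continuously differentiable functions on a connected open set $O\subset\mathbb R^k$ with $|H|\ge3$, and suppose ties occur only on a null set. Suppose either that $|H|=3$, or that $\nabla(u_a-u_c)$ and $\nabla(u_b-u_c)$ are everywhere linearly independent for all distinct $a,b,c$. Let $D(y)$ be the two best elements of $H$ at $y$, and let $K\subset H$. If $|D(y)\cap K|\ne1$ almost everywhere, then either $D(y)\subseteq K$ almost everywhere or $D(y)\cap K=\varnothing$ almost everywhere.*

*Proof.* If $|H|=3$, then $K$ and its complement cannot both contain two elements. Otherwise, three-way ties lie on finitely many relatively closed submanifolds of codimension two, and removing them leaves $O$ connected. At any remaining point, a best alternative is strictly better than all but at most one other. It therefore lies in $D$ throughout a neighborhood. On that neighborhood, $D\subseteq K$ almost everywhere or $D\cap K=\varnothing$ almost everywhere. Which case occurs is locally constant, and hence constant. □

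LEMMA A.4: *Consider the price design with $k\ge2$, and a closed cube $Q_0\subset\mathcal V$. For $p\in\mathbb R^n$ and $K\subset\mathcal D$, let $A$ be the set of types in $Q_0$ whose two best alternatives both lie in $K$. Let $S$ be the set of types in $Q_0$ for whom exactly one does. There is a $\gamma>0$, independent of $p$ and $K$, with*
$$|S|\ge\gamma\min\{|A|,|Q_0\setminus A|\}.$$

*Proof.* We first find $\gamma>0$ such that $|S\cap Q|\ge\gamma|Q|$ for every subcube $Q$ with
$$2^{-k-1}\le|A\cap Q|/|Q|\le1-2^{-k-1}.\tag{A.1}$$
If there is none, then for some $K$ there are prices $p_i$ and cubes $Q_i=t_i+r_i[0,1]^k$ that satisfy (A.1) with $|S\cap Q_i|/|Q_i|\to0$. Type $t_i+r_iy$ ranks the alternatives by $u^i_c(y)+\alpha^i_c$, where the $\alpha_c^i$ are constants and
$$u^i_c(y)=[v_c(t_i+r_iy)-v_c(t_i)]/r_i .$$
Along a subsequence, $t_i\to t$, $r_i\to r$, and every $\alpha^i_a-\alpha^i_c$ converges in $[-\infty,\infty]$. Then $u^i_c$ converges uniformly to $u_c(y)=[v_c(t+ry)-v_c(t)]/r$ if $r>0$, and to $u_c(y)=\nabla v_c(t)'y$ if $r=0$.

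The $u_c$ are bounded, so we can choose finite constants $\alpha_c$ that keep the finite limiting differences and replace the infinite ones by large gaps. The rankings then converge almost everywhere to the ranking by $u_c+\alpha_c$. In the limit $S$ is null, while $A$ and its complement have positive measure. This contradicts Lemma A.3, whose gradient condition holds by Assumption 2.2(I).

Now apply a Calderón–Zygmund decomposition. Let $E$ be the smaller of $A$ and $Q_0\setminus A$. Almost every point of $E$ lies in a maximal dyadic subcube of $Q_0$ of which $E$ occupies more than half. That subcube is not $Q_0$, and its parent satisfies (A.1). The maximal cubes among these parents do not overlap and cover $E$ up to a null set. Summing over them gives $|S|\ge\gamma|E|$. □

## A.2 Proof of Theorem 3.2

*Part (I).* Draw $\nu\sim P$ and $\nu'\sim P'$ independently of each other and of $x$. Since $2m>n$, the sets $D^*(x,\nu)$ and $D^*(x,\nu')$ intersect. Let $d$ be the smallest common element, and apply Lemma A.1 to each structure.

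*Part (II).* Fix $z\ne0$ and $r$. Obtain $x^*\in\mathcal X$ from $x^0$ by adding a small positive multiple of $(z,r)$ to the attributes of the alternatives in $K=\{1,\dots,m\}$. Since $n-m\ge m$, Lemma A.2 identifies $P(z'\nu>r)$. By the Cramér–Wold theorem, these probabilities determine $P$.

*Part (III), sufficiency.* Let $c^*$ be the $m$th smallest element of $T(p,t)$, and let $K=\{1,\dots,c^*\}$. By single crossing, types below $t$ strictly prefer the $m$ smallest elements of $T(p,t)$ to all alternatives outside $K$. Types above $t$ strictly prefer its $m$ largest elements to all of $K$. Apply Lemma A.2.

*Part (III), necessity.* Rescale so that $\mathcal V=(0,1)$. Fix an infinitely differentiable $\varphi$ with compact support in $(-1,1)$, $0\le\varphi\le1$, $\varphi(0)>0$, and $|\varphi'|\le1/2$. For small $0<h\le w$, let $W=[t-w,t+w]$ and
$$\Phi_0(u)=u,\qquad\Phi_1(u)=u+h\,\varphi\big((u-t)/w\big).\tag{A.2}$$
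Draw $\nu_1\sim\Phi_1$ and put $\nu_0=\Phi_1(\nu_1)$, so that $\nu_0\sim\Phi_0$. Then $0\le\nu_0-\nu_1\le h$, and $\nu_0=\nu_1$ unless both lie in $W$.

If $D^*(p,\nu_0)$ and $D^*(p,\nu_1)$ intersect, draw a common choice $d_0=d_1$ uniformly from their intersection. Otherwise, put $d_1=\min D^*(p,\nu_1)$ and $d_0=\max D^*(p,\nu_0)$. By Lemma A.1, this defines two structures.

For disjoint sets $A,B$ of $m$ alternatives, let $E_{AB}$ be the set of $p$ for which there are $u\le u'\le u+h$ in $W$ such that $A$ is strictly the set of $m$ best alternatives at $u$ and $B$ is strictly that set at $u'$. The two structures have the same choice probabilities at every $p$ outside all the $E_{AB}$.

Let $h=w\to0$. If some $E_{AB}$ met $\mathcal X$ along a sequence, a limit point $p$ would have $A\cup B\subseteq T(p,t)$, so $|T(p,t)|\ge2m$. If no such $p$ exists, the structures are therefore observationally equivalent for small $h$, although $\Phi_0(t)\ne\Phi_1(t)$.

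*Part (IV).* Let $f\ge\rho>0$ on a closed cube $Q_0\subset\mathcal V$. Take $\varphi\ne0$ supported in $Q_0$ with $|\varphi|\le1$ and $\int\varphi=0$. Let $P'$ have density $f'=f+\varepsilon\varphi$, where $\varepsilon=\rho\min\{1,\gamma\}/2$ and $\gamma$ is from Lemma A.4. Let $D$ be the set of two best alternatives. For every $p$ and $K$,
$$P(D\subseteq K)-P'(D\subseteq K)=-\varepsilon\int_A\varphi\le\varepsilon\min\{|A|,|Q_0\setminus A|\}\le\frac\rho2|S|\le P'(S).$$
Hence $P(D\subseteq K)\le P'(D\cap K\ne\varnothing)$.

Hall's theorem for distributions on finite sets says that two distributions can be coupled on a given relation if every set has at most the mass of its set of neighbors. Take the relation to be nonempty intersection. For a family of pairs with union $K$, the inequality just proved gives Hall's condition. So the distributions of $D$ under $P$ and $P'$ can be coupled so that the two pairs always intersect. The coupling of least Euclidean norm is measurable in $p$.

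Let $d$ be the smallest common element of the two pairs. In each structure, draw the agent's choice from the distribution of $d$ given $p$ and her own pair. Since $m\ge2$, Lemma A.1 applies. □

## A.3 Proof of Corollary 3.1

*Part (I).* Necessity follows as in Theorem 3.2(I), with $(\nu,\epsilon)$ as the type. For sufficiency, give $K=\{1,\dots,m\}$ the attributes $M(z,r)$ and give all other alternatives zero attributes. Let $M\to\infty$. Within distance one of each such menu, pick a menu at which two observationally equivalent structures have the same choice probabilities.

Along this sequence, an agent eventually chooses in $K$ if $z'\nu>r$, and outside $K$ if $z'\nu<r$. Hence $P(z'\nu>r)\le P'(z'\nu\ge r)$ for all $z\neq0$ and $r$, and likewise with $P$ and $P'$ exchanged. So $z'\nu$ has the same distribution in both structures, and the Cramér–Wold theorem applies.

*Part (II).* Suppose that distinct $\beta_1,\dots,\beta_{L+1}$ are all consistent with the data. Since $(L+1)(\kappa-1)\ge n$, we can partition $\mathcal D$ into $L+1$ groups, possibly empty, of size at most $\kappa-1$. Give group $l$ the attributes $M(-\beta_l,-\|\beta_l\|^2/2)$. Under $\beta$, its utility net of shocks is
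$$M\big(\|\beta_l-\beta\|^2-\|\beta\|^2\big)/2 .$$
Under $\beta_l$, group $l$ is therefore worse than every other alternative by an amount of order $M$. Every choice set contains an alternative outside the group. So, along menus picked as in part (I), the observed share of group $l$ tends to zero. This holds for every $l$, which is impossible.

Conversely, fix $L$ points and draw a common $\epsilon$. The $L$ sets of $\kappa-1$ worst alternatives cover at most $n-1$ alternatives. Let $d$ be the smallest alternative not covered. By Lemma A.1, all $L$ points are consistent with the resulting data, and by the bound just proved no other point is. □

## A.4 Proof of Theorem 3.3

*Part (I).* Fix $c$ and $J\subseteq\mathcal D\setminus\{c\}$ with $|J|=k$. Use $y=(v_j(\nu)-v_c(\nu))_{j\in J}$ as coordinates for the type. Let $\nu(y)$ be the inverse map, and let $g(y)=f(\nu(y))|\det\nabla\nu(y)|$ be the density of $y$, extended by zero.

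Below, $l$ ranges over alternatives outside $J\cup\{c\}$. Put $\omega_l(y)=v_l(\nu(y))-v_c(\nu(y))$. Use $(p_c,\eta,\xi)$ as coordinates for $p$, where $\eta_j=p_j-p_c$ and $\xi_l=p_l-p_c$. With $\chi_G(y,\xi)=\prod_{l\in G}\mathbf 1\{\omega_l(y)<\xi_l\}$,
$$\Pr(d=c\mid p)=\sum_{G\ni c}\int\prod_{j\in J\cap G}\mathbf 1\{y_j<\eta_j\}\ \chi_G(y,\xi)\,\mathsf F(G;p,\nu(y))\,g(y)\,dy .$$

Differentiate once in each $\eta_j$, $j\in J$, in the sense of distributions on $\mathcal X$. The factor $\chi_G$ does not involve $\eta$. By the product rule and Fubini's theorem, the derivative is the locally integrable function
$$\Psi(p)=\sum_{G\ni c}\ \sum_{I\subseteq J\cap G}\int\Big[\prod_{j\in(J\cap G)\setminus I}\mathbf 1\{y_j<\eta_j\}\ \chi_G(y,\xi)\,\partial_{J\setminus I}\mathsf F(G;p,\nu(y))\,g(y)\Big]_{y_I=\eta_I}dy_{J\setminus I}.\tag{A.3}$$
Here $\partial_{J\setminus I}$ is the mixed derivative in $(\eta_j)_{j\in J\setminus I}$, taken in the argument $p$ of $\mathsf F$. Observationally equivalent structures have the same $\Psi$ almost everywhere.

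Let $R(p)$ be the sum of the terms in (A.3) with $I\ne J$. For almost every $\eta$, all the integrals $\int g(\eta_I,y_{J\setminus I})\,dy_{J\setminus I}$ are finite. For such $\eta$, we claim that $R$ is continuous in $(p_c,\xi)$.

If $I\ne J$, then $I\cup\{l\}$ has at most $k$ elements. By Assumption 2.2(I), the gradients of $(y_i)_{i\in I}$ and $\omega_l$ are linearly independent. So the gradient of $\omega_l$ in $y_{J\setminus I}$ never vanishes, and the level sets of $\omega_l(\eta_I,\cdot)$ are null. At any given $(p_c,\xi)$, the integrand is thus continuous for almost every $y_{J\setminus I}$. Dominated convergence, with the bounds in Assumption 2.4, proves the claim.

The terms with $I=J$ involve no integration. Writing $t=\nu(\eta)$,
$$\Psi(p)=R(p)+g(\eta)\sum_{G\supseteq J\cup\{c\}}\chi_G(\eta,\xi)\,\mathsf F(G;p,t).\tag{A.4}$$
For almost every $\eta$ in the range of $y$, therefore, $\Psi$ is continuous in $(p_c,\xi)$ off the hyperplanes $\xi_l=\omega_l(\eta)$. By Fubini's theorem and this continuity, for almost every such $\eta$ two observationally equivalent structures have the same $\Psi$ at *every* point off these hyperplanes. Discard the exceptional types $t$ for each of the finitely many pairs $(c,J)$.

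Now take a remaining $t$, a price $p\in\mathcal X$, and $G\subseteq T=T(p,t)$ with $|G|\ge k+2$. Write $G=\{c\}\cup J\cup B$ as a disjoint union with $|J|=k$, so that $B\ne\varnothing$. At $p$ we have $\eta=y(t)$. Moreover, $\xi_l=\omega_l(\eta)$ for $l\in T$, and $\xi_l>\omega_l(\eta)$ for $l\notin T$.

For $B'\subseteq B$, approach $p$ with $(p_c,\eta)$ fixed. Let $\xi_l$ approach from above for $l\in B'$, and from below for the other $l\in T$. By (A.4), the limit of $\Psi$ is
$$\Psi_{B'}=R(p)+g(\eta)\Pr\big(J\cup\{c\}\subseteq C\cap T\subseteq J\cup\{c\}\cup B'\mid p,\ \nu=t\big).$$
Each $\Psi_{B'}$ is point identified. Since $B\ne\varnothing$, inclusion–exclusion removes $R(p)$:
$$\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\,\Psi_{B'}=g(\eta)\Pr(C\cap T=G\mid p,\ \nu=t).$$
Dividing by the known Jacobian gives (3.1).

*Part (II).* For $t'$ near $t$, the price $p'=p+v(t')-v(t)$ lies in $\mathcal X$ and has $T(p',t')=T(p,t)$. Every choice set contains at least $|T(p,t)|-(m-1)\ge k+2$ elements of this set. Summing (3.1) over $G$ gives $f(t')$ for almost every such $t'$.

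*Part (III).* The closure $\bar{\mathcal X}$ is compact. Hence there is an arbitrarily small closed cube $Q\subset\mathcal V$, centered at $t$, with the following property. For each $p^*\in\bar{\mathcal X}$ there is a nonempty set $T$ with $|T|\le m+k$ whose members are strictly better than all other alternatives, for all types in $Q$ and all prices near $p^*$.

Take any $f$ bounded away from zero on $Q$. Take an infinitely differentiable $\varphi\ne0$, supported in the interior of $Q$, with $\int\varphi=0$.

Near each $p^*$ we construct a family $\mathcal G$ of sets of size at least $\kappa$ and functions $\psi_G(p,\nu)$, $G\in\mathcal G$. These functions will vanish for $\nu\notin Q$, be bounded and infinitely differentiable in $p$ with bounded derivatives, and satisfy
$$\sum_{G\in\mathcal G}\psi_G=\varphi,\qquad\sum_{G\in\mathcal G}\int\mathbf 1\{c\text{ is best in }G\}\,\psi_G\,d\nu=0\quad\text{for all }c.\tag{A.5}$$

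If $|T|\le2$, use the single set $G$ made up of $\mathcal D\setminus T$ and one element of $T$, with $\psi_G=\varphi$. Then $|G|\ge n-1\ge\kappa$. All types in $Q$ make the same choice, so (A.5) holds.

If $|T|\ge3$, take $H\subseteq T$ with $|H|=\min\{k+2,|T|\}$. Let $\mathcal G$ consist of the sets $G_j=(\mathcal D\setminus T)\cup(H\setminus\{j\})$, $j\in H$. Their size is either $n-1$ or $n-|T|+k+1$, and both are at least $\kappa$. Fix $j_0\in H$ and put
$$e_c(p)=\int\mathbf 1\{c\text{ is best in }H\setminus\{j_0\}\}\,\varphi\,d\nu ,$$
so that $\sum_ce_c=0$. Use the coordinates $y$ attached to $k+1$ alternatives that include $H\setminus\{j_0\}$. For $c\in H\setminus\{j_0\}$, the region of integration is a fixed convex cone with nonempty interior, translated by a linear function of $p$. Hence $e_c$ is infinitely differentiable.

Form a graph whose edges are the pairs that are strictly ranked first and second in $H$, at $p^*$, by some type in the interior of $Q$. Its vertices are the endpoints of these edges. Lemma A.3, with $K$ a connected component, shows that the graph is connected.

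If $c$ is not a vertex, then $e_c$ vanishes near $p^*$. Otherwise, by compactness, $c$ would be weakly best in $H\setminus\{j_0\}$ at $p^*$ for some type in the support of $\varphi$. It would then be strictly best in $H\setminus\{j_0\}$ on an open subset of $Q$. There it would be among the two best in $H$, and so it would be a vertex.

For each edge, choose a ball in $Q$ on which one endpoint $a$ is first and the other endpoint $b$ is second in $H$, at all prices near $p^*$. Add the uniform density on this ball to $\psi_{G_b}$ and subtract it from $\psi_{G_a}$. This leaves $\sum_G\psi_G$ unchanged and moves one unit of demand from $b$ to $a$.

Start with $\psi_{G_{j_0}}=\varphi$ and all other $\psi_G=0$. The vector $e(p)$ sums to zero and is supported on the vertices. It can therefore be cancelled by moves along the edges of a spanning tree, with coefficients that are linear in $e(p)$. This gives (A.5).

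Finally, take a finite, infinitely differentiable partition of unity $(\theta_i)$ on $\bar{\mathcal X}$, subordinate to these neighborhoods. Put $\psi^i_G=0$ for $G\notin\mathcal G_i$. Define $f'=f+\varepsilon\varphi$ and
$$\mathsf F(G;p,\nu)=\sum_i\theta_i(p)\frac{\mathbf 1\{G\in\mathcal G_i\}}{|\mathcal G_i|},\qquad\mathsf F'(G;p,\nu)=\frac{f(\nu)\mathsf F(G;p,\nu)+\varepsilon\sum_i\theta_i(p)\psi^i_G(p,\nu)}{f'(\nu)}\quad\text{for }\nu\in Q,$$
with $\mathsf F'=\mathsf F$ for $\nu\notin Q$. For small $\varepsilon>0$, both structures satisfy Assumptions 2.1 and 2.4 and are infinitely differentiable in $p$. By (A.5) they are observationally equivalent. Their densities differ, and only on $Q$.

*Part (IV).* Fix $a<b$ in $\mathcal D$, $z\ne0$, $r\in\mathbb R$, and $M>\sup_{\mathcal V}|z'\nu-r|$. Define a menu $\zeta$ by assigning the attributes $(0,0)$ to $a$ and $(z,r)$ to $b$. Assign $(0,-M-l)$ to every other $l<b$, and $(0,M+l)$ to every $l>b$.

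Given two observationally equivalent structures, take menus $x_i=x^0+\varepsilon_i\zeta_i$, with $\varepsilon_i\downarrow0$ and $\zeta_i\to\zeta$, at which their choice probabilities agree. Rankings at $x_i$ are those at $\zeta_i$, while $\mathsf F(\cdot\,;x_i,\nu)\to\mathsf F(\cdot\,;x^0,\nu)$. By dominated convergence, $\Pr(d=b\mid x_i)$ tends to
$$\Pr(\min C=b\mid x^0)+\Pr(a\text{ and }b\text{ are the two smallest elements of }C,\ z'\nu>r\mid x^0).$$
Taking $r$ large identifies the first term. So the second term is identified for all $z\ne0$ and $r$. Because $|C|\ge2$, its sum over $a<b$ is $P(z'\nu>r)$. The Cramér–Wold theorem completes the proof. □

## A.5 Proofs of Theorem 3.1 and Corollary 3.2

Consider first the price design with $\kappa=n$. Then $\mathsf F$ is constant, so $R=0$ in (A.4). Near a price with $T(p,t)=\mathcal D$, taking all $\xi_l>\omega_l(\eta)$ gives $\Psi=g(\eta)$. Hence $f$ is point identified.

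The first row of the table now follows from Theorem 3.2. In the second row, the attribute design is covered by Theorem 3.3(IV) and by the fact that with $\kappa=1$ every agent may have $C=\{1\}$. In the price design, $\kappa\ge k+2$ is equivalent to $n\ge m+k+1$. So Theorem 3.3(II) applies at every $t$ if $\kappa\ge k+2$, and Theorem 3.3(III) applies if $\kappa<\min\{k+2,n\}$. This proves Theorem 3.1.

For Corollary 3.2, sum (3.1) over $|G|\ge k+2$ at $p=\pi(t)$. Any two densities $f,f'$ consistent with the data are at least $\underline f$. Their total variation distance is $1-\int\min\{f,f'\}\le1-\int\underline f$. □

## A.6 Proof of Theorem 4.1

Let $h=\varepsilon N^{-1/(2m+1/s)}$ and $w=h^{1/s}$, where $\varepsilon>0$ is a constant, and let $N$ be large. Implied constants do not depend on $N$, on $\varepsilon$ in the lower bound, or on the structure. On a fixed neighborhood of $t$, the differences $v_j'-v_c'$, $j>c$, are bounded above and away from zero.

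*Upper bound.* Take $\varepsilon=1$ and $c_1<\dots<c_{2m}$ in $T(p^*,t)$. Let $\tau=\tau(p)$ be the type indifferent between $c_1$ and $c_2$, when one exists, and put $\Delta_j=U_{c_1}(p,\tau)-U_j(p,\tau)$. Let $\mathcal R$ be the set of prices such that

- $|\tau-t|\le w$;
- $|\Delta_j|\le h$ for $j\in\{c_3,\dots,c_{2m}\}$; and
- $\Delta_j\ge0$ for $j\notin\{c_1,\dots,c_{2m}\}$.

There is a constant $M$ such that, for $p\in\mathcal R$, types below $\tau-Mh$ prefer each of $c_1,\dots,c_m$ to every $j>c_m$. Types above $\tau+Mh$ prefer each of $c_{m+1},\dots,c_{2m}$ to every $j\le c_m$. With $Y=\mathbf 1\{d\le c_m\}$, it follows that
$$|\mathrm E(Y\mid p)-\Phi(\tau)|\le\Lambda Mh\quad\text{on }\mathcal R .$$

In the coordinates $(p_{c_1},\tau,(\Delta_j)_{j\ne c_1,c_2})$, the set $\mathcal R$ is a product of intervals, and the Jacobian is bounded above and away from zero. The assumptions on the price density then imply that the sub-probability density of $\tau$ on $\mathcal R$ is of exact order $h^{2m-2}$ throughout $[t-w,t+w]$. Note that $Nwh^{2m-2}=h^{-2}$.

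Among observations with $p_i\in\mathcal R$, regress $Y_i$ on the vector $b_i$ of powers $0,\dots,\ell$ of $(\tau_i-t)/w$. Let $\hat\Phi$ be the intercept truncated to $[0,1]$, or zero if the regression is singular.

The matrix $h^2\sum_{p_i\in\mathcal R}b_ib_i'$ has a mean whose eigenvalues are bounded away from zero, and its entries have variance $O(h^2)$. By Chebyshev's inequality, its inverse is bounded outside an event of probability $O(h^2)$.

Let $r_i$ be $Y_i$ minus the degree-$\ell$ Taylor polynomial of $\Phi$ at $t$, evaluated at $\tau_i$. On $\mathcal R$, $r_i$ is bounded and has conditional mean $O(h+w^s)=O(h)$. So $h^2\sum_{p_i\in\mathcal R}b_ir_i$ has mean $O(h)$ and variance $O(h^2)$. It follows that $\mathrm E|\hat\Phi-\Phi(t)|^2=O(h^2)$.

*Lower bound.* Use the two structures built from (A.2). Since $h=w^s$, both lie in $\mathcal S(s,\Lambda)$ once $\varphi$ is multiplied by a small constant. Let $q_{0c}(p)$ and $q_{1c}(p)$ be their choice probabilities, and let $\lambda_c=|\{\nu:c\in D^*(p,\nu)\}|$.

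The sets $D^*(p,\nu_0)$ and $D^*(p,\nu_1)$ differ only if $\nu_0$ is within $h$ of one of at most $n^2$ indifference points. Hence $|q_{0c}-q_{1c}|=O(h)$ and $q_{0c}\ge\lambda_c/m-O(h)$. Therefore
$$(\sqrt{q_{0c}}-\sqrt{q_{1c}})^2\le\min\Big\{|q_{0c}-q_{1c}|,\ \frac{(q_{0c}-q_{1c})^2}{q_{0c}}\Big\}\lesssim\frac{h^2}{\max\{\lambda_c,h\}}.\tag{A.6}$$
By construction, the left side is zero unless $c=\min A$ or $c=\max B$ for some $A,B$ with $p\in E_{AB}$.

Fix $A$, $B$, and $p\in E_{AB}$, with associated types $u\le u'$. Put $a=\min A$ and $b=\max B$. Each element of $A$ is better than each element of $B$ at $u$ and worse at $u'$. So $A$ precedes $B$ in the labeling, and each such pair ties in $[u,u']$. Let $\tau$ now be the type indifferent between $a$ and $b$, and put $\Delta_j=U_a(p,\tau)-U_j(p,\tau)$. Then, for a constant $M$,
$$\tau\in W,\qquad|\Delta_j|\le Mh\ \text{ for }j\in A\cup B,\qquad\Delta_j\ge-Mh\ \text{ for all }j.\tag{A.7}$$

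Let $\delta$ be the second smallest of the numbers $|\Delta_j|$, $j\notin A\cup B$, capped at a small constant $\delta_0$. If there are fewer than two such numbers, let $\delta=\delta_0$. If $\delta>Mh$, then $\Delta_j\ge\delta$ for all but at most one $j\notin A\cup B$.

In that case there are positive constants $M_1,M_2$ such that every type in $(\tau-M_1\delta,\tau-M_2h)$ prefers $a$ to all other members of $A\cup B$, and to all but at most one other alternative. Since $m\ge2$, these types have $a\in D^*$. Thus in all cases $\max\{\lambda_a,h\}\gtrsim\delta$. The same argument, with types above $\tau$, gives $\max\{\lambda_b,h\}\gtrsim\delta$.

It remains to integrate over $p$, which has a bounded density on a bounded set. Given the prices of $A\cup B$, the remaining prices with $\delta\le r<\delta_0$ have measure $O(r^2)$. So the integral of $1/\delta$ over the remaining prices is bounded. The prices of $A\cup B$ that satisfy (A.7) have measure $O(wh^{2m-2})$.

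By (A.6), the squared Hellinger distance between the two distributions of $(d,p)$ is therefore $O(wh^{2m})=O(\varepsilon^{2m+1/s}/N)$. For small $\varepsilon$, the two distributions of the sample are within total variation distance $1/2$. Since $\Phi_1(t)-\Phi_0(t)=h\varphi(0)$, every estimator errs by at least $h\varphi(0)/2$ with probability at least $1/4$ under one of the two structures. This is Le Cam's two-point argument (Tsybakov 2009, Chapter 2). □
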